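# Brough's conjecture on poly-context-free groups: a counterexample, and a proof for finitely presented torsion-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brough conjectured that the word problem of a finitely generated group is an intersection of finitely many context-free languages only if the group is virtually a subgroup of a direct product of free groups. We disprove the conjecture by constructing such a group that is not residually finite. We also prove the conjecture for all finitely presented, virtually torsion-free groups.

## 1. Introduction

A finitely generated group is *$k$-context-free* if its word problem is an intersection of $k$ context-free languages, and *poly-context-free* if this holds for some $k$. By Muller–Schupp [MS] and Dunwoody [Du], the $1$-context-free groups are the virtually free groups. Brough [Br] showed that being $k$-context-free passes to finitely generated subgroups and finite-index overgroups, and that a direct product of $k$ free groups of finite rank is $k$-context-free. She conjectured that every poly-context-free group is virtually a subgroup of a direct product of free groups.

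The main previous results are the following.

- Brough [Br] verified the conjecture for several classes, including polycyclic groups and Baumslag–Solitar groups.
- Holt, Owens and Thomas [HOT] settled the case of one-counter languages.
- Rodaro [Ro] proved it when each language is accepted by a *quasi-transitive* inverse graph.
- Bondarenko [Bo] showed that certain quaternionic lattices are not poly-context-free. He conjectured that a lattice in a product of trees is poly-context-free only if it is virtually a product of free groups.

The language accepted by a rooted inverse graph consists of the labels of the closed paths at the root. If it contains the word problem of $G$, the graph is a Schreier graph of $G$. D'Angeli, Matucci, Perego and Rodaro [DMPR] asked whether such graphs can be used to construct a poly-context-free group that is not residually finite. They can.

**Theorem A.** There is a finitely generated group whose word problem is the intersection of three deterministic context-free languages, each accepted by an inverse graph, and which has a central element of order $3$ lying in every finite-index subgroup. In particular, Brough's conjecture is false.

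**Theorem B.** Let $G$ be virtually torsion-free and $k$-context-free. Then a finite-index subgroup of $G$ embeds in a product $Q_1\times\dots\times Q_r$, where $r\le k$ and each $Q_i$ is finitely generated and has no finitely generated one-ended subgroup. The $Q_i$ can be taken to be free if

- (a) $G$ is finitely presented, or
- (b) the $k$ languages are accepted by inverse graphs.

Thus, for virtually torsion-free groups, (a) proves the finitely presented case of the conjecture, and (b) removes quasi-transitivity from Rodaro's theorem. Theorem A shows that (b) fails without the assumption on torsion.

**Corollary C.**

1. A torsion-free poly-context-free group that does not contain $\mathbb Z^2$ is free.
2. A group with a finite classifying space is poly-context-free if and only if it is virtually a direct product of free groups.

In particular, closed hyperbolic surface groups and $\mathbb Z^2*\mathbb Z$ are not poly-context-free, and Bondarenko's conjecture holds for torsion-free cocompact lattices.

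Two cases of Brough's conjecture are not settled here. One is that of finitely presented groups that are not virtually torsion-free. The other is that of infinitely presented torsion-free groups outside (b), where Theorem B leaves open the possibility of an inaccessible $Q_i$.

Section 2 proves Theorem A and is independent of the rest. For Theorem B, we record how the value of a word changes when part of its derivation is replaced. This yields submonoids of $G$ (§3). We show that their unit groups can be chosen to intersect trivially (§4) and to be virtually normal (§5). We then study the quotients (§6), using a descendant of the triangulations of [MS].

## 2. The counterexample

We use a fibre product over a group without finite quotients, a device familiar from Platonov–Tavgen [PT].

### Construction

Thompson's group $V$ acts on $\mathfrak C=\{0,1\}^{\mathbb N}$ by prefix replacements. It is infinite, simple and finitely presented [CFP]. Let $C$ be the group of locally constant functions $\mathfrak C\to\mathbb Z/3$, written multiplicatively, and let $\zeta$ generate the constants. Put
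$$\tilde V=C\rtimes V,\qquad M=C/\langle\zeta\rangle,\qquad \bar V=\tilde V/\langle\zeta\rangle=M\rtimes V .$$

Partition $\mathfrak C$ into nine cylinders indexed by $(\mathbb Z/3)^2$. Let $a,b,s\in V$ permute them by prefix replacement: $a$ and $b$ translate the index by $(1,0)$ and $(0,1)$, and $s$ swaps its coordinates. Then $A=\langle a,b\rangle\cong(\mathbb Z/3)^2$, and conjugation by $s$ exchanges $a$ and $b$.

Let $f\in C$ be the first coordinate of the index. It is $b$-invariant, and $a$ changes it by a nonzero constant. So in $\tilde V$,
$$(fb)^3=1,\qquad [a,fb]=\zeta^{\pm1}.$$
Hence $M\rtimes A$ has an automorphism $\theta$ that fixes $M$ pointwise, fixes $a$, and sends $b$ to $fb$.

Take two copies of $\bar V$ and form $E=\bar V_1*_{M\rtimes A}\bar V_2$, identifying $x$ in the second copy with $\theta(x)$ in the first. In $E$ we have $a_2=a_1$ and $b_2=fb_1$. The subgroup $M$ is normal, and
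$$J=E/M=V_1*_AV_2$$
is finitely presented and has no nontrivial finite quotient. The group $E$ acts on $M$ through the folding map $J\to V$.

Write $V=F_0/R_0$ with $F_0$ free of finite rank, and let $F=F_1*F_2$ be the free product of two copies of $F_0$. The maps $F_i\to V_i\le\bar V_i$ define $\lambda:F\to E$. Let $R$ be the kernel of the induced map $F\to J$, and let $\rho:F\to V$ be its composite with folding.

The group
$$\Gamma=\{(x,y)\in F\times F: xR=yR\}$$
is finitely generated, since it is generated by the diagonal and the pairs $(r,1)$ for finitely many relators $r$ of $J$. Define
$$\psi:\Gamma\to\bar V,\qquad \psi(x,y)=\big(\lambda(y)\lambda(x)^{-1}\big)\cdot\rho(x).$$
The first factor lies in $M$, and $\lambda(x)$ acts on $M$ as $\rho(x)$ does. So $\psi$ is a homomorphism. Our group is
$$G=\{(x,y,v)\in\Gamma\times\tilde V:\ \psi(x,y)=v\langle\zeta\rangle\}.$$
It is a central extension of $\Gamma$ by $\langle\zeta\rangle\cong\mathbb Z/3$, so it is finitely generated.

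### The word problem

The group $\tilde V$ acts on $\mathfrak C\times\mathbb Z/3$, with $C$ translating the second coordinate. The element $\zeta$ moves the point $p=(0^\infty,0)$. Therefore $(x,y,v)\in G$ is trivial if and only if
$$x=1,\qquad y=1,\qquad v\text{ fixes }p.$$
Each condition defines a subgroup, and hence a Schreier graph. The first two give deterministic context-free languages because $F$ is free.

So does the third, as in [LS]. Store a point $(w0^\infty,t)$ by keeping $w$, without trailing zeros, on the stack and $t$ in the state. Applying the inverse of each input letter changes only the state and a bounded prefix of $w$.

### The element ζ lies in [G,G]

Lift $a,b$ to $\hat a,\hat b\in F_0$, and let $c=[\hat a,\hat b]$. In the central extension $F_0/[F_0,R_0]$ of $V$, the element $c$ is central and $c^3=[\hat a^3,\hat b]=1$. Conjugating by a lift of $s$ gives $c=c^{-1}$. Hence $c\in[F_0,R_0]$.

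The group $G$ contains $\delta(x)=(x,x,\rho(x))$ for $x\in F$. For $r\in R_0$ it contains $(r_1,1,1)$ and $(1,r_2,1)$, where subscripts indicate the copy of $F_0$. Taking commutators shows that $(c_1,1,1)$ and $(1,c_2,1)$ lie in $[G,G]$.

The group $G$ also contains $(\hat a_1,\hat a_2,a)$ and $(\hat b_1,\hat b_2,fb)$. Their commutator is $(c_1,c_2,\zeta^{\pm1})$. Thus $\zeta\in[G,G]$.

### Every finite quotient kills ζ

Let $\varphi:G\to T$ be a surjection onto a finite group. Let $R',R''$ be the preimages in $G$ of $R\times1$ and $1\times R$. These normal subgroups commute, because their $\tilde V$-coordinates lie in the abelian group $C$. Since $G/R'R''\cong J$, the group $T$ is the product of the commuting subgroups $T'=\varphi(R')$ and $T''=\varphi(R'')$.

As $F$ is free, there are homomorphisms $\alpha:F\to T'$ and $\beta:F\to T''$ with $\varphi\delta(x)=\alpha(x)\beta(x)$. For $g=(x,y,v)$, put
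$$\chi(g)=(\alpha(x)\beta(y))^{-1}\varphi(g).$$
Since $g\in\delta(x)R''$, we have $\chi(g)\in T''$. Symmetrically, $\chi(g)\in T'$. So $\chi$ takes central values, and is therefore a homomorphism to an abelian group. It follows that $\varphi(\zeta)=\chi(\zeta)=1$. This proves Theorem A. ∎

## 3. Segments and admissible monoids

For Theorem B we may assume that $G$ is nontrivial and torsion-free. Write its word problem as $L_1\cap\dots\cap L_k$. Fix one grammar in Chomsky normal form, with a start symbol for the nonempty words of each $L_i$.

We often write a word for its value in $G$, and $\bar w$ denotes the formal inverse of $w$. A word is *closed* if its value is $1$. A *loop* is a nonempty closed path in the Cayley graph, with any base point. Closed words are regarded as loops based at $1$. We write $P^g=g^{-1}Pg$, and $P^\times=P\cap P^{-1}$ for a submonoid $P$.

### Segments

A *segment* is a derivation tree for $X\Rightarrow^*uX'v$. The leaf $X'$ is its *foot*, and the path from the root to the foot is its *spine*. It is a *pump* if $X=X'$. One of the sides $u,v$ is designated *near* and the other *far*. The part of a segment between a node and a descendant is a *subsegment*, provided that its sides do not contain the original foot.

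We identify nodes with their intervals of letters. Their endpoints are positions between letters. We use three facts about binary trees.

**(F1)** Partition the positions into $n$ intervals, and call two parts adjacent if some node has an endpoint in each. This graph is outerplanar, so it has fewer than $2n$ edges.

**(F2)** Given $n$ consecutive interior positions, there are at least $\frac12\log_2n$ nested nodes whose left endpoints, or whose right endpoints, are distinct and among these positions.

Indeed, the nodes that split at these positions form a binary tree under ancestry. Take a longest chain in it and pass to the children along that chain.

**(F3)** Given a subword $I$ of length at least $2$, at least half of $I$ is the near side of a segment with the following property. Each spine step contributing to the far side joins two nodes that have one endpoint interior to $I$ and the other outside $I$.

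Indeed, take the lowest node containing $I$, and a child, say the left one, containing at least half of $I$. If this child lies within $I$, use the single step to its sibling. Otherwise descend from the child towards the letter preceding $I$, stopping when no letter of $I$ remains.

A segment $\Sigma$ is *placed* if its near side is read as a path from some $g\in G$ to some $g'$. A *replacement* for $\Sigma$ is a segment with the same root and foot nonterminals whose far side has the same value, and is empty if that of $\Sigma$ is. Put
$$D(\Sigma)=\{g\,u'\,g'^{-1}: u'\text{ is the near side of a replacement for }\Sigma\}.$$
If a subsegment $\Sigma'$ has its near side within that of $\Sigma$, then $D(\Sigma')\subseteq D(\Sigma)$.

A placed segment *follows* a loop $c$ if its near side is a subpath of $c^\infty$ of length at least $2|c|$. For a finite set $F\subset G$, a segment is *$F$-simple* if every factor of its far side has value in $F$. It is *one-sided* if its far side is empty.

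**Definition.** A set $P\subseteq G$ *accepts* a loop $c$ if $D(\Sigma)\subseteq P$ for some one-sided $\Sigma$ following $c$. A submonoid is *admissible* if it accepts every loop.

For a fixed $c$ there are finitely many possible sets $D(\Sigma)$. So the admissible monoids form a closed, conjugation-invariant subset of $2^G$.

If all values of words in $L_i$ lie in a subgroup $H$, then $H$ is admissible. To see this, apply (F3) to the subword $c^M$ of $gc^M\bar g\in L_i$, for large $M$, and cut the segment at the boundedly many steps contributing to its far side. In particular, $G$ is admissible.

### Brackets

Erasing the far side and the foot of a placed $F$-simple segment $\Sigma$ leaves a binary tree on its near side. We call its nodes *brackets*. They are of two kinds, and each receives a *label* $S\subseteq G$.

- A node off the spine is labelled by the set of values of the words derived from its nonterminal.
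- Any other bracket is the near side of a terminal part of $\Sigma$. It is labelled by the set of near values of the replacements for that part. All brackets of this kind share an endpoint.

For fixed $F$ there are finitely many labels. For a bracket $\nu$ from $g$ to $g'$, put $D_\nu=gSg'^{-1}$. Then
$$1\in D_{\nu'}\subseteq D_\nu\subseteq D(\Sigma)\qquad\text{whenever }\nu'\subseteq\nu.$$

Suppose two brackets with the same label, in segments with $D(\Sigma)\subseteq P$, run from $g$ to $g'$ and from $\alpha g$ to $\beta g'$. Substituting each for the other gives
$$\alpha^{-1}\beta\in P,\qquad\alpha\beta^{-1}\in P.\tag{1}$$

### Two test words

A *$z$-pump*, for a closed word $z$, is a pump whose sides are powers of cyclic conjugates of $z$, with near side nonempty and at least as long as the far side. We place it along $z^\infty$. Its set $D$ is a submonoid, and for fixed $z$ only finitely many submonoids arise in this way.

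**Lemma 1.** Suppose a nonempty closed word $x(F)$ is given for each finite $F$. There is a closed word $z$ such that the square of every $z$-pump has, for some $F$, an $F$-simple subsegment following $x(F)$ on its near side.

*Proof.* Put $x_j=x(F_j)$, where $F_j$ consists of $1$ and the values of all factors of powers of $x_1,\dots,x_{j-1}$. Let
$$z=x_1^{M_1}\cdots x_{25}^{M_{25}},\qquad M_1\gg\dots\gg M_{25}\gg1.$$

Suppose the near side of the squared pump has length $n|z|$, so $n\ge2$. Partition both sides into full or partial copies of $z$. There are at most $2n+2$ parts, and at least $n-1$ full copies on the near side. By (F1), one of these full copies, $R$, has at most $24$ neighbours.

For each neighbour, there is at most one $j$ such that a node joins the interiors of the two blocks $x_j^{M_j}$, since two such nodes for different $j$ would cross. Choose $j$ for which this happens with no neighbour, and apply (F3) to the $j$-th block of $R$.

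The far endpoint moves monotonically along the resulting segment. It visits at most $25^2$ blocks of index less than $j$, and a number of other positions bounded independently of $M_j$. Cut the segment whenever it leaves one of these blocks or positions. For large $M_j$, one piece has near side of length at least $2|x_j|$, and this piece is $F_j$-simple. ∎

**Lemma 2.** Let $a\ne1$, and write $E_j=a^jEa^{-j}$. There are $m\ge1$ and a finite family $\mathcal E$ of subsets of $G$ with the following properties.

1. For each $E\in\mathcal E$, the sequence $(E_j)_{j\in m\mathbb Z}$ is monotone under inclusion.
2. For every finite set $\mathcal C$ of loops and every finite $F$, there is a closed word $x$ as follows. Suppose a submonoid $P$ satisfies $P^\times\cap\langle a\rangle=1$ and contains $D(\Sigma)$ for an $F$-simple $\Sigma$ following $x$. Then there are $E\in\mathcal E$, $j\in m\mathbb N$ and $l\in m\mathbb Z$ such that $E_j\subseteq P$ and $E_l$ accepts every loop in $\mathcal C$.

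*Proof.* Fix a word for $a$. Consider the sets $fSf'^{-1}a^{-t}$, where $S$ is the label of a nonterminal, $f$ and $f'$ are proper prefixes of $a$, and $t$ is the least or the greatest element of
$$O=\{t:a^t\in fSf'^{-1}\},$$
when that element exists. There are finitely many such sets $E$. Keep those with $E_s\subseteq E$ for some $s\neq0$, choose one such $s$ for each, and let $m$ be a positive common multiple of these. Add the conjugates $E_l$ for $0\le l<m$. This defines $\mathcal E$ and gives the first property.

Let the loops in $\mathcal C$ have base points $g_i$ and labels $c_i$, for $1\le i\le p$. We may assume $p\ge1$. Put
$$c_i'=g_ic_i^M\bar g_i,\qquad x=(a^nc_1'\cdots a^nc_p')^6\,\bar a^{\,6pn},$$
where $m\mid n$ and $M\gg n\gg1$. Call the factors $a^n$ *zones*, and the final factor the *descent*.

A minimal bracket of length at least $2|x|$ contains a full period of $x^\infty$ and meets at most five periods. We work inside it. Each position is at a vertex $a^jf$, with $f$ in a finite set independent of $n$ and $M$. The *level* $j$ increases along zones, decreases along descents, and is constant along each $c_i'$. In zones and descents, $f$ is a proper prefix of $a$.

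Take a zone in the full period. By (F2) and pigeonhole, there are brackets $\nu\supset\nu'$ such that:

- they have the same kind, the same label, and the same elements $f$ at corresponding endpoints;
- on one side, their endpoints are distinct and interior to the zone;
- on the other side, their endpoints lie in a single zone, descent or factor $c_i'$.

Let the levels at the two ends differ by $s\ne0$ and $t$ respectively. By (1), $a^{s-t}\in P^\times$, so $s=t$. The two endpoints move in opposite directions along the word, so the other end lies in a descent. Both endpoints move, so the brackets are off the spine. Moreover,
$$a^sD_\nu a^{-s}=D_{\nu'}\subseteq D_\nu .$$

Write $D_\nu=a^jfSf'^{-1}a^{-j'}$. Then $j'-j\in O$. Since $P$ cannot contain both a positive and a negative power of $a$, the number $j'-j$ is least or greatest in $O$. Hence, after adjusting $j$, we have $D_\nu=E_j$ with $E\in\mathcal E$ and $j\in m\mathbb N$.

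Choose such a bracket for every zone of the full period. Among the six zones preceding a factor $c_1'$, two have brackets ending in the same descent. These brackets are nested; let the outer one have $D_\nu=E_j$. The brackets of all intermediate zones also end in that descent.

Each $c_i'$ therefore occurs between two consecutive brackets of this family. A node with an endpoint interior to this occurrence of $c_i^M$ has its other endpoint in $c_i^M$ or in a set of positions whose size is independent of $M$. By (F3), there is a one-sided subsegment inside $\nu$ that follows the translate of the $i$-th loop by some power of $a^n$. So some $E_l$, with $l\in m\mathbb Z$, accepts the $i$-th loop. By monotonicity, one $E_l$ accepts them all. ∎

**Corollary 3.**

(i) For every $h\ne1$ and every finite set $\mathcal C$ of loops, there are a closed word $z$ and an integer $L$ with the following property. If $P$ is the monoid of a $z$-pump and $P^\times\cap\langle h\rangle=1$, then $P^{h^L}$ or $P^{h^{-L}}$ accepts $\mathcal C$.

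(ii) For every $a\neq1$ there are $m\ge1$ and finitely many admissible monoids $B$, each normalized by $a^m$, with the following property. If $P$ is admissible and $P^\times\cap\langle a\rangle=1$, then $B\subseteq\liminf_{n\to+\infty}P^{a^{mn}}$ for one of these $B$. The same holds with subgroups in place of monoids.

*Proof.* (i) Apply Lemma 1 to the words $x(F)$ of Lemma 2, with $a=h$. Then $P^{h^L}\supseteq E_{j-L}$, and this contains $E_l$ for all large $L\in m\mathbb Z$ of the appropriate sign. There are only finitely many $P$, so one $L$ serves for all.

(ii) Let $B_E$ be the monoid, or subgroup, generated by the sets $E_j$ for $j\in m\mathbb Z$. For each non-admissible $B_E$, put into $\mathcal C$ a loop that it does not accept. Apply Lemma 2 to $P^{a^{mn}}$ for each $n\geq0$. We find an $E$ such that $B_E$ is admissible and $E_j\subseteq P$ for arbitrarily large $j\in m\mathbb N$. By monotonicity this holds for all large $j\in m\mathbb N$, which proves the claim. ∎

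## 4. Admissible monoids with no common unit

**Proposition 4.** There are admissible monoids $P_1,\dots,P_k$ with $\bigcap_iP_i^\times=1$.

By compactness, it suffices to fix a finite set $\mathcal C$ of loops and a nonempty finite set $\Phi\subset G\setminus\{1\}$, and to find monoids accepting $\mathcal C$ with $\Phi\cap\bigcap_iP_i^\times=\emptyset$.

We will read these monoids off the derivations of one long closed word. For each $h\in\Phi$, some language must check that the powers of $h$ in this word cancel. The main point is that such a language cannot also allow arbitrary insertions of powers of $h$.

To handle several scales we work in an ultrapower, denoted by a star. Elements of the original structures are called *standard*. For infinite integers, $n\gg n'$ means that $n/n'$ is infinite, and *divisible* means divisible by every standard positive integer.

### 4.1 Patterns

A *pattern* $\Pi$ is a finite product of words and of symbols $w^\omega$, called *blocks*. Substituting a vector $\mathbf n$ of exponents for the symbols $\omega$ gives a word $\Pi(\mathbf n)$.

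Regard all letters written in the pattern as distinct. The *type* of a node consists of its nonterminal and its first and last letters. A *$\Pi$-pump* is a segment whose root and foot have the same type. Each of its sides is empty or a power of a cyclic conjugate of one block word. Inserting it adds a fixed *vector* to $\mathbf n$.

We use the standard proof of Parikh's theorem [Ko, Lecture H], applied to the grammar of types. It shows that every derivation tree of a word $\Pi(\mathbf n)$ is obtained from one of finitely many trees, containing the same types, by inserting *basic* pumps. The depth of a basic pump is at most twice the number of types occurring in it. So its size is bounded in terms of the grammar and the lengths of the block words it involves.

### 4.2 A finite automaton

**Lemma 5.** Consider an edge-labelled directed graph with finitely many vertices, in which some edges are flagged. Suppose every path extends to a closed path containing a flagged edge. Then there is a word $y$ such that every path labelled $y$ has the same endpoints as a path labelled $y$ that contains a flagged edge.

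*Proof.* Let $U(q,y)$ be the set of vertices reachable from $q$ by a path labelled $y$, but by no such path containing a flagged edge. If $U(q,y)$ is empty, it remains empty when $y$ is extended. So we may treat the vertices $q$ one at a time.

Suppose $U(q,y)\neq\emptyset$. Extend $y$ to the label $u$ of a closed path at $q$ containing a flagged edge. The sets $U(q,u^j)$, for $j\ge1$, are pairwise disjoint, as one sees by prefixing paths with this closed path. So one of them is empty. ∎

Fix a word $h$ of nontrivial value and a finite set $\mathcal Y$ of nonempty words. Write $\operatorname{ht}(w)=n$ if $w$ has value $h^n$.

Consider the pumps, within the size bound for basic pumps, whose near and far sides are positive powers of cyclic conjugates of $h$ and of some $b\in\mathcal Y$ respectively. Let $d$ be a common multiple of their near exponents. A *state* $q$ consists of such a pump, with $b$ and both cyclic shifts recorded, and a factorization $h^d=q^-q^+$ at the recorded shift of $h$. Thus $q^+q^-$ is a power of the near side. The *slope* $\kappa$ of the state is the near exponent divided by the length of the far side. There are finitely many states.

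Let $q,q'$ have the same $b$, the same slope and the same choice of near side. Let $w$ have value in $\langle h\rangle$. A *transition* from $q$ to $q'$ on $w$ is a segment between their nonterminals such that:

- its near side, read from the $q$ end to the $q'$ end, is $q^+h^{dj}\,w\,h^{dj'}q'^-$ for some $j,j'\ge0$;
- its far side $v$ is a factor of $b^\infty$ between the recorded shifts.

Thus $q$ is at the root if the near side is the left one, and at the foot otherwise. The *weight* of the transition is
$$\frac{|q^+|+|q'^-|}{|h|}+d(j+j')+\operatorname{ht}(w)-\kappa|v|.$$

Weights lie in a fixed cyclic subgroup of $\mathbb Q$ and add under concatenation. The states, near side and weight determine the far side. The *margins* $j,j'$ can be increased at will without changing the weight, by inserting the pumps of $q$ and $q'$.

A strongly connected component of the transition graph is *loose* if it has closed paths of both positive and negative weight. A state $q$ is *flexible* if it has two transitions to itself, on the same word $w$, with weights $t_1>0>t_2$.

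For a flexible state, equalize the margins of the two transitions. Their common near side is then a cyclic conjugate of
$$Y_q=h^{d(j+1)}wh^{dj'},$$
and we may assume that $\operatorname{ht}(Y_q)>0$. Using $n_1$ copies of the first transition and $n_2$ of the second gives a transition on $Y_q^{n_1+n_2}$ of weight $n_1t_1+n_2t_2$.

Now take as *symbols* the words $w$ with value in $\langle h\rangle$, and the blocks $w^\omega$ with $\operatorname{ht}(w)>0$.

- An *edge* of weight $t$ labelled $w$ is a transition on $w$ of weight $t$.
- An *edge* of weight $t$ labelled $w^\omega$ consists of transitions of weight $t$ on $w^n$, for all large multiples $n$ of some integer.

By Parikh's theorem, the triples $(j,n,j')$ admitting such a transition form a semilinear set. So a transition of standard weight for one infinite divisible $n$ yields an edge, and every edge can be realized with margins $O(n)$.

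By the previous paragraph, a flexible state has loops labelled $Y_q^\omega$ of every weight in $(t_1-t_2)\mathbb Z$, in which $n_1$ and $n_2$ both tend to infinity. We call these *flexible edges*.

**Lemma 6.** There is a sequence $y$ of symbols with the following property. Every edge path labelled $y$ in a loose component has the same endpoints and total weight as an edge path labelled $y$ that contains a flexible edge.

*Proof.* Each state in a loose component has a transition to itself of positive weight. As above, this gives a word $w$ of positive height, and transitions on $w^n$ whose weight tends to $+\infty$. Add a flagged loop labelled $w^\omega$ to represent them. Apply Lemma 5 to these loops and the edges inside loose components, obtaining $y_+$. Define $y_-$ in the same way using negative weights.

Suppose a loose component contains an edge path labelled $y_+y_-$. Substitute a large, sufficiently divisible integer for $\omega$, use long margins, and append a fixed transition back to the initial state. The two flagged alternatives give closed paths on the same word, with weights of opposite signs. So the component contains a flexible state.

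Choose a positive common multiple $e$ of the numbers $t_1-t_2$. On the components containing a flexible state, form the graph whose vertices record a state and a weight modulo $e$. Flag the flexible edges of weight $0$, and let Lemma 5 supply $y_0$.

Then $y=y_+y_-y_0$ has the required property, because an error in $e\mathbb Z$ in the total weight can be absorbed by one flexible edge. ∎

### 4.3 The test pattern

Fix a word for each $h\in\Phi$. Take $z=z_h$ and $L=L_h$ from Corollary 3(i), and let $\mu\geq1$ bound the number of monoids of $z$-pumps. A *section* for $h$ is a pattern
$$\sigma=\big(h^\omega y_1\,h^\omega y_2\cdots h^\omega y_p\,h^\omega\,\mathsf R\big)^{K}\ \bar h^{\,\omega},$$
where
$$\mathsf R=z^\omega\,\mathsf C\,z^\omega\cdots\mathsf C\,z^\omega,\qquad
\mathsf C=\prod_{\varepsilon=\pm1}\ \prod_{h'\in\Phi}h^{\varepsilon L}\,\sigma_{h'}\,h^{-\varepsilon L}.$$

The displayed blocks $h^\omega$ are *zones*, and $\bar h^{\,\omega}$ is the *descent*. Each $\mathsf R$ is a *room*. It contains $5\mu$ blocks $z^\omega$, called *probes*. Every occurrence of $\sigma_{h'}$ is a separate *child* section for $h'$. The blocks of a section do not include those of its children.

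Start with one section, at depth $1$, and omit the children at depth $|\Phi|$. Construct the sections one at a time, parents before children. When constructing $\sigma$:

- let $\mathcal Y$ consist of $\bar h$ and the block words of all earlier sections;
- let $y_1\cdots y_p$ be given by Lemma 6;
- choose $K>(\text{number of states})\cdot(1+\text{number of blocks in earlier sections})$.

This produces a finite pattern $\Pi$.

Choose infinite divisible exponents for all blocks other than descents, and choose the descent exponents so that every section is closed. We require that:

- no nontrivial rational combination of the non-descent exponents is finite;
- in each section, the zone exponents are $\gg$ those of the blocks among the $y_j$;
- in each section, the probe exponents lie within a factor $2$ of one another;
- the exponents of each section are $\gg$ those of all later sections.

Distinct powers of an infinite factorial achieve this, with a common higher power added to the probes of each section. Call the resulting vector $\mathbf n$. The word $\Pi(\mathbf n)$ lies in every ${}^*L_i$.

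A *presentation* for $i$ is a derivation of $\Pi(\mathbf n)$ in ${}^*L_i$ obtained from a standard tree by attaching infinite powers of finitely many standard $\Pi$-pumps at its nodes. By §4.1 and transfer, there is a presentation $T_i$ whose pumps are basic. Fix one.

For a section $\tau$, let $\delta_\tau$ be the linear form that gives each block of $\tau$ its height, and every other block zero. Suppose a rational linear form $\lambda$ vanishes on the pump vectors of a presentation. Then $\lambda(\mathbf n)$ is standard, as is each $\delta_\tau(\mathbf n)$. Subtract multiples of the $\delta_\tau$ to remove the descent coefficients. The first requirement on the exponents then gives
$$\lambda=\sum_\tau c_\tau\delta_\tau.\tag{2}$$

Say that $i$ *ignores* $\sigma$ if, for some presentation for $i$, the span of the pump vectors contains the unit vector of the descent of $\sigma$. In that case there is a standard $t>0$ such that this descent can be lengthened by any standard multiple of $t$ without leaving ${}^*L_i$.

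**No section is ignored by every $i$.** Otherwise a common lengthening would lie in every ${}^*L_i$, although its value is conjugate to a nonzero power of $h$.

By *modifying a room* we mean inserting pumps that add letters only inside that room.

**Lemma 7.** Suppose $i$ does not ignore a section $\sigma$ for $h$. Then $\sigma$ has a room with the following properties in $T_i$.

1. There is no standard $t\ge1$ such that modifications can give the room every value in ${}^*\langle h^t\rangle$.
2. There are two probes in the room, and the monoid $P$ of a $z$-pump, such that modifications can give these probes any two values in ${}^*P$, while otherwise inserting only closed words.

*Proof.* Choose $\lambda$ vanishing on the pumps of $T_i$, with $c_\sigma=1$ in (2).

*Finding a closed path of transitions.* In each zone of $\sigma$, some iterated pump fills a non-infinitesimal proportion of the zone. Its other side lies in a block with $\lambda<0$ whose exponent is not negligible in comparison. This *partner* is the descent of $\sigma$ or a block of an earlier section. In particular, it lies outside the part of $\sigma$ preceding the descent. Choose the root of a middle copy of the pump. This node determines a state.

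By the choice of $K$, the first zones of two of the $K$ repetitions have the same partner block $b$ and the same state. Their chosen nodes are nested. Every zone between them then also has partner $b$, and all the slopes are equal, since $\lambda$ determines them.

Consecutive chosen nodes in this range are thus joined by nonstandard transitions, forming a closed path. By transfer, its states lie in one component. The path crosses a copy of $y$ and then a room. We show that this room has the required properties.

Each transition across a symbol of $y$ consists of a standard part and of pumps on which $\lambda$ vanishes. So it has standard weight, and we obtain an edge path labelled $y$.

*The component is not loose.* Suppose it is, and take the alternative path from Lemma 6. Its margins are negligible compared with the zones, so it can be realized on exactly the same near side. It has the same end states and weight, and hence the same far side. Substitution gives another derivation of $\Pi(\mathbf n)$.

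This derivation contains infinite powers of two standard $\Pi$-pumps with vectors
$$\mathbf e_Y+l_1\mathbf e_b\quad\text{and}\quad\mathbf e_Y+l_2\mathbf e_b,\qquad l_1\ne l_2,$$
where $Y$ is the block of the flexible edge. Remove all but one copy of each, decompose the rest as in §4.1, and reattach the removed copies. This gives a presentation containing both pumps.

Any form vanishing on the pumps of this presentation vanishes on $\mathbf e_Y$. Since $Y$ has positive height, (2) gives $c_\sigma=0$ for every such form. Thus $i$ ignores $\sigma$, a contradiction.

If the first property failed, modifying the room would produce closed paths with weights of both signs. By transfer, the component would be loose. This proves the first property.

*The probes.* A pump with a side in a probe of the room lies within the transition across the room. Its other side, if nonempty, lies in a block with $\lambda=0$. This excludes $b$ and the two adjacent zones, and the blocks of descendant sections are negligible. So, up to negligible length, the probes are filled by pumps whose nonempty sides all lie in these probes.

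The longer sides of these pumps fill at least half of the total length, up to a negligible error. Hence more than $\mu$ of the $5\mu$ probes contain the near side of a $z$-pump. Two of these pumps have the same monoid $P$. Inserting replacements for them proves the second property. ∎

### 4.4 Proof of Proposition 4

Start at the root section, with every $P_i=G$. At stage $s$ we are in a section for some $h_s\in\Phi\cap\bigcap_iP_i^\times$. Choose an $i$ that does not ignore it, and take the room $\mathsf R_s$, the two probes and the monoid $P$ from Lemma 7.

The two parts of that lemma give $P^\times\cap\langle h_s\rangle=1$. By Corollary 3(i), $P^{e_s}$ accepts $\mathcal C$ for one of $e_s=h_s^{\pm L}$. Replace $P_i$ by $P^{e_s}$.

If $\Phi\cap\bigcap_iP_i^\times$ is now empty, stop. Otherwise choose $h_{s+1}$ in it. Move to a child section for $h_{s+1}$ that lies between the two probes and is conjugated by $e_s$.

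*Claim.* Let $i$ be the index chosen at stage $s$. From then on, for every $g$ in the current ${}^*P_i$, modifications of $T_i$ can give $\mathsf R_s$ the value $e_sge_s^{-1}$.

This follows from Lemma 7 until $i$ is next chosen, say at stage $s'$. The part of $\mathsf R_s$ preceding $\mathsf R_{s'}$ has value $e_sue_{s'}^{-1}$, where $u$ is a product of nonstandard powers of $h_{s+1},\dots,h_{s'}$. By the choice of these elements, $u$ is a unit of ${}^*P^{e_s}$.

Suppose $\mathsf R_{s'}$ is given the value $e_{s'}ge_{s'}^{-1}$. Give the two probes of $\mathsf R_s$ the values $e_su^{-1}e_s^{-1}$ and $e_sue_s^{-1}$. Then $\mathsf R_s$ has value $e_sge_s^{-1}$. The claim follows by induction on the number of later stages at which $i$ is chosen.

By the claim and the first part of Lemma 7, $h_s$ is never again a unit of $P_i$. So the elements $h_s$ are distinct, and the process stops within $|\Phi|$ stages. ∎

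## 5. Making the unit groups normal

Let $\Omega$ be the set of unit groups of admissible monoids. In case (b) of Theorem B, use instead the admissible subgroups. In that case each $L_i$ is the preimage of a subgroup, and these subgroups are admissible and intersect trivially.

In either case, let $r\le k$ be least such that some $r$ members of $\Omega$ intersect trivially.

**Proposition 8.** There are a finite-index normal subgroup $G_1$ of $G$ and $H_1,\dots,H_r\in\Omega$ such that $\bigcap_iH_i=1$ and each $H_i\cap G_1$ is normal in $G_1$.

*Proof.* This is clear if $r=1$, so assume $r\ge2$.

Give $\Omega$ the topology generated by the sets $\{H:g\in H\}$, for $g\in G$. It is compact, though not necessarily Hausdorff, and $G$ acts on it on the right by conjugation. Corollary 3(ii) says:

> (∗) For each $a\ne1$ there are $m\ge1$ and a finite set of $a^m$-fixed points of $\Omega$ such that, whenever $H\cap\langle a\rangle=1$, the sequence $H^{a^{mn}}$ converges to one of them.

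A *minimal set* is a minimal nonempty closed invariant set. Minimal sets exist by compactness, and finitely many translates of any nonempty open subset cover such a set.

For $y\in\Omega^{r-1}$, let $K(y)$ be the intersection of its coordinates. It is nontrivial, by the choice of $r$. By compactness, some finite subset of $G\setminus\{1\}$ meets every $K(y)$.

**Step 1: the coordinates can be chosen independently.** The tuples with trivial intersection form a closed invariant subset of $\Omega^r$. Let $Z$ be a minimal set in it. Single out one coordinate and write $Z\subseteq X\times Y$, where $X$ and $Y$ are the projections. They are closed, because the factors are compact, and they are minimal.

Let $(H,y)\in Z$, and let $a\in K(y)$ belong to the finite set just mentioned. By (∗), we may replace $H$ by one of finitely many points and stay in $Z$. So there is a tuple $(B_1,\dots,B_s)\in X^s$ such that
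$$\text{for every }y\in Y\text{ there is a }j\text{ with }(B_j,y)\in Z.\tag{3}$$
The tuples satisfying (3) form a closed invariant set. Let $\mathcal M$ be a minimal set in it.

Suppose $Z$ has empty interior in $X\times Y$. Take nonempty open sets $O\subseteq\mathcal M$ and $O'\subseteq Y$. Finitely many translates of the closure of the $j$-th projection of $O$ cover $X$, so this closure has interior. We can therefore shrink $O$ and $O'$ so that $(B_j,y)\notin Z$ throughout $O\times O'$. Doing this for $j=1,\dots,s$ contradicts (3).

So $Z$ has interior, and by minimality it is open in $X\times Y$. Being compact, it is a finite union of products of open sets. It therefore has only finitely many distinct fibres over $Y$, and $G$ permutes them.

Apply this to every coordinate. There is then a finite-index subgroup $G_0$ such that $Z$ is invariant under the coordinatewise action of $G_0^r$. Hence $Z$ contains a product $X_1\times\dots\times X_r$ of $G_0$-minimal sets.

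**Step 2: a finite orbit.** Fix $j$, and now put $X=X_j$ and $Y=\prod_{l\ne j}X_l$. Suppose $b\in G_0$ belongs to a member of $X$ and normalizes $K(y)$ for some $y\in Y$. We show that there is $H\in X$ such that $b\in H^g$ for all $g$ in a finite-index subgroup.

Choose a finite set $\Psi\subset G_0\setminus\{1\}$ that meets every $K(y')$, for $y'\in Y$, and lies in their union. Replacing its elements by powers, we may assume $m=1$ in (∗). For each $a\in\Psi$ we obtain a map $\phi_a:X\to X$, written on the right. It has finite image consisting of $a$-fixed points, and $H^{a^n}\to H\phi_a$.

Let $\mathcal S$ be the semigroup generated by $G_0$ and the $\phi_a$. By induction on word length, every element of $\mathcal S$ is a pointwise limit of elements of $G_0$. Let $\mathcal T$ be the family of images $Xu$, for $u\in\mathcal S$, that have least cardinality. Each element of $\mathcal S$ maps each member of $\mathcal T$ bijectively onto a member of $\mathcal T$.

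Let $\mathcal U$ be the $G_0$-orbit of the nonempty open set $U_b=\{H\in X:b\in H\}$. For each $U\in\mathcal U$ there is $a\in\Psi$ such that
$$H\phi_a\in U\ \Longrightarrow\ H\in U.\tag{4}$$
Indeed, write $U=U_{b^g}$ and choose $a\in\Psi\cap K(y)^g$. If $b^g\in B=H\phi_a$, then $[a,b^g]\in B\cap K(y)^g=1$. Since $b^g\in H^{a^n}$ for large $n$, it follows that $b^g\in H$.

Let $\nu$ be the maximum of $|U\cap T|$ over $U\in\mathcal U$ and $T\in\mathcal T$. It is positive, by minimality of $X$. Suppose it is attained by $U$ and $Xu$. Approximating $u$ on the finite set $\bigcup_aX\phi_a$, choose $g\in G_0$ such that
$$Bu\in U\ \Longrightarrow\ B^g\in U\qquad\text{for all }B\in\textstyle\bigcup_aX\phi_a.$$

Put $U'=Ug^{-1}$, and take $a$ satisfying (4) for $U'$. For every $T\in\mathcal T$, the map $\phi_au$ sends $T$ bijectively onto $Xu$. So at least $\nu$ points $H\in T$ satisfy $H\phi_a\in U'$, and (4) gives $|U'\cap T|=\nu$. Translating, we get $|U\cap T|=\nu$ for all $U\in\mathcal U$ and all $T\in\mathcal T$.

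By counting, (4) is therefore an equivalence for $H$ in the invariant set $X'=\bigcup\mathcal T$. So $U\cap X'$ is determined by $a$ and the finite set $U\cap X\phi_a$. The nonempty set $U_b\cap X'$ thus has a finite orbit, and any of its points $H$ has the required property.

**Step 3: normality.** Fix $i$. Choose members of the $X_j$, for $j\ne i$, and an element $b\ne1$ in their intersection. By (∗), after passing to a power we may assume that $b\in G_0$ and that $b$ also normalizes a member of $X_i$. Step 2 then applies for every $j\ne i$.

So there is a finite-index subgroup $G'\le G_0$ such that, for each $j\neq i$, all $G'$-conjugates of $b$ lie in one member of $X_j$. Pass to a further power, so that $b\in G'$ and $m=1$ in (∗). The normal closure $K'$ of $b$ in $G'$ meets every member of $X_i$ trivially.

For $H\in X_i$, let $B$ be the limit of $H^{b^n}$ given by (∗). Then
$$[b,B\cap G']\subseteq B\cap K'=1,$$
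and hence $B\cap G'\subseteq H$.

Let $\mathcal F$ be the finite family of the subgroups $B\cap G'$ that arise. Each $B$ lies in $X_i$, so every $G'$-conjugate of a member of $\mathcal F$ contains a member of $\mathcal F$. Take $N\in\mathcal F$ minimal under inclusion, and let $g\in G'$. There are $N',N''\in\mathcal F$ with $N'\subseteq N^g$ and $N''\subseteq (N')^{g^{-1}}\subseteq N$. Minimality forces $N^g=N'$.

Thus $N=B\cap G'$ has finitely many conjugates. Put $H_i=B$. Doing this for every $i$, and taking $G_1$ sufficiently small, completes the proof. ∎

## 6. The quotients

Put $N_i=H_i\cap G_1$ and $Q_i=G_1/N_i$. Then $G_1$ embeds in $\prod_iQ_i$. The normal subgroup
$$K_i=G_1\cap\bigcap_{j\ne i}N_j$$
is infinite, because $r$ is minimal and $G$ is torsion-free. It meets $N_i$ trivially, so it commutes with $N_i$.

Fix $i$ and drop the subscript. Let $P$ be an admissible monoid with $P^\times=H$; in case (b), take $P=H$. The group $Q$ acts freely and cocompactly on the Schreier graph $\Delta=N\backslash G$.

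Join $Ng$ and $Ng'$ by a *chord* if a one-sided segment with $D(\Sigma)\subseteq P$ has a bracket from $g$ to $g'$. In (1), $\alpha\in H$ if and only if $\beta\in H$. Since $[H:N]$ is finite, each vertex lies on a bounded number of chords.

**Lemma 9.** For each $c$ there is an $\ell$ with the following property. Let $\gamma$ be a simple path in $\Delta$ on which any two vertices joined by a chord are at most $c$ apart. Let $I$ be a subpath of length $\ell$. Then every path joining the ends of $\gamma$ contains a vertex joined by a chord to $I$.

*Proof.* Let $\Xi$ be the finite set of vertices joined by a chord to $I$. Suppose a return path avoids $\Xi$, and let $w$ label $\gamma$ followed by this path. In $G$, the word $w$ leads from some $g$ to $\eta g$, with $\eta\in N$.

Choose $\kappa\in K$ that translates this closed path of $\Delta$ away from $\Xi$, and let $p$ label a path from $g$ to $\kappa g$. Since $\kappa$ and $\eta$ commute,
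$$x=w^Mp\,\bar w^M\bar p$$
labels a loop at $g$. Take $M$ large.

As $P$ accepts this loop, there is a bracket containing a full period of $x^\infty$ and meeting at most five periods. Partition its positions into the traversals of $w$, the factors $\bar w^M$, and the individual positions in the copies of $p$ and $\bar p$. There are at most $6M$ parts. By (F1), some full traversal of $w$ has at most $24$ neighbours.

Apply (F2) to the copy of $I$ in that traversal. For large $\ell$ we obtain a long chain of nested brackets with distinct endpoints in $I$, all on the same side, and with their other endpoints in a single part. Those other endpoints lie over $\Xi$, so the part is not a factor $\bar w^M$. It is not a single position, because the chord degree is bounded.

The other endpoints therefore lie in one traversal of $\gamma$. They move weakly in the direction opposite to the endpoints in $I$, yet stay within $c$ of them along $\gamma$. This is impossible for more than $2c+1$ brackets. ∎

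### No one-ended subgroups

Suppose $Q'\le Q$ is finitely generated and one-ended. Let $Q''$ be an infinite cyclic subgroup of $Q'$ if there is one. Otherwise let $Q''=Q'$, which is then a torsion group.

Suppose that $\alpha$ and $\beta$ in (1) lie in the preimage of $Q''$. In the cyclic case they commute modulo $N$. In the torsion case $\alpha\beta^{-1}$ has a positive power in $N$. Either way, $\alpha\beta^{-1}\in P^\times\cap G_1=N$. So two chords with the same label, whose corresponding endpoints lie in the same $Q''$-orbits, are $Q''$-translates.

Choose connected subgraphs $\Delta''\subseteq\Delta'\subseteq\Delta$ that are invariant and cocompact under $Q''$ and $Q'$ respectively. Chords between vertices of $\Delta''$ have bounded length in $\Delta''$. So Lemma 9 applies to all segments of a bi-infinite geodesic of $\Delta''$, with a fixed subpath $I$.

But $\Delta'$ is one-ended. The ends of a sufficiently long segment can therefore be joined outside the finite set $\Xi$, a contradiction. This proves the first assertion of Theorem B.

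### Case (b)

Here $P\cap G_1=N$. By (1), there are finitely many $Q$-orbits of chords, so chords have bounded length.

Lemma 9 now gives a constant $c'$ such that every path between two vertices passes within $c'$ of the midpoint of a geodesic joining them. By Manning's bottleneck criterion [Ma, Theorem 4.6], $\Delta$ is quasi-isometric to a tree. So $Q$ is virtually free.

### Case (a)

The group $Q$ is infinite and not one-ended. By Stallings' theorem, it acts on a tree $T$ with finite edge stabilizers and no global fixed point.

Some $\kappa\in K$ acts hyperbolically. Indeed, a nontrivial elliptic element of $K$ has infinite order, so it fixes exactly one vertex. Its product with a conjugate fixing a different vertex is hyperbolic.

Since $G_1$ is finitely presented, it acts on a tree $T'$ with finitely generated edge stabilizers and an equivariant map to $T$. This is Dunwoody's resolution theorem [DD, Chapter VI]. The element $\kappa$ is hyperbolic on $T'$, and $N$, which commutes with it, acts by translations on its axis.

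If some $\eta\in N$ translated nontrivially, then some $\eta^s\kappa^t$ with $t\ne0$ would be elliptic on $T'$, and hence on $T$. This is impossible, because it acts on $T$ as $\kappa^t$. So $N$ fixes the axis pointwise.

Some edge of the axis has nondegenerate image in $T$, and $N$ has finite index in its stabilizer. Thus $N$ is finitely generated and $Q$ is finitely presented. By Dunwoody's accessibility theorem [Du], $Q$ is the fundamental group of a finite graph of groups with finite edge groups and with finite or one-ended, finitely generated vertex groups. There are no one-ended ones, so $Q$ is virtually free.

In both cases, passing to a further finite-index subgroup makes all the factors free. This proves Theorem B. ∎

### Proof of Corollary C

(1) If $r\ge2$, then $K_1\times K_2$ contains $\mathbb Z^2$. So $r=1$, and $G_1=Q_1$ is torsion-free with no finitely generated one-ended subgroup. By the theorems of Grushko and Stallings, $G_1$ is free. Hence so is the torsion-free group $G$.

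(2) A group with a finite classifying space is torsion-free and finitely presented, so Theorem B(a) applies. By [BHMS], a subgroup of type $FP_r$ in a direct product of $r$ free groups is virtually a direct product of free groups. The converse is in [Br]. ∎
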